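\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Open gaps and extended states in Fibonacci optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square optical lattice crossed by a Gaussian beam at an irrational slope forms a one-dimensional quasicrystal. We analyze its two-dimensional continuum Hamiltonian without tight-binding or harmonic approximations. In the single-mode regime, it reduces exactly to a scalar equation with an analytic quasiperiodic potential. At the Fibonacci angle and below a critical lattice depth, we prove that every gap allowed by gap labelling is open, apart from countably many beam and lattice depths, and we find the leading width of each gap. The spectrum is then a Cantor set, but it has positive measure and is absolutely continuous for almost every beam offset, unlike that of the Fibonacci chain. The key step excludes destructive interference between Bragg processes at all orders, by Galois conjugation of the golden mean. The same step opens all gaps of the weak golden-mean bichromatic lattice.
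\end{abstract}

\maketitle

\section{Introduction}

The gaps of a quasicrystal determine its insulating fillings, its edge states, and its response to phason motion. Gap labelling lists the gaps that may occur, but does not say which are open. Showing that all are open is known as the dry Ten Martini problem. Cold atoms, for which phason spectroscopy has been demonstrated~\cite{rajagopal}, give direct access to these gaps.

Singh, Saha, Parameswaran, and Weld~\cite{singh} proposed to build a cut-and-project quasicrystal from a square lattice and a single cutting beam. Their finite-size calculations showed a hierarchy of gaps crossed by edge states, and suggested a multifractal spectrum. They also derived a formal effective potential to second order, leaving the full perturbation theory open.

Existing theorems concern other models. The tight-binding Fibonacci chain has singular continuous spectrum of zero measure~\cite{suto}. All gaps are open for this and other Sturmian chains~\cite{dgy}, for the almost Mathieu operator~\cite{ayz}, and for subcritical operators of type~I~\cite{ge}. Discrete analytic chains have Cantor spectrum where the Lyapunov exponent is positive~\cite{super}, and typical ones have all subcritical gaps open~\cite{lyz}. For irrational interfaces in two dimensions, rigorous work has addressed the filling of bulk gaps by edge spectrum~\cite{gontier,aw}. Closest to our problem is the work of Broer, Puig, and Sim\'o on the continuous line~\cite{bps,ps}. It shows that a sum of cosines has all gaps open for all but countably many small amplitudes, provided the frequencies avoid an exceptional null set. As far as we know, it has not been decided whether the golden mean lies in that set.

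Here we treat the two-dimensional Hamiltonian of Ref.~\cite{singh} itself. We replace the formal effective potential by an exact one, prove that all gaps open at the Fibonacci angle, and identify the spectral type. Continuation of gaps in the lattice depth follows the strategy of Ref.~\cite{ps}, and Avila's theory~\cite{global,arc} carries it up to the first critical depth. The new ingredients are the exact reduction, the transfer of its spectral theory to the plane, and an arithmetic proof that no leading gap coefficient vanishes.

\section{Exact One-Dimensional Description of the Lattice}

Let $x$ run along the cutting beam and $y$ across it. We set the lattice constant to $2\pi$ and measure energy in units of $4E_R$, where $E_R$ is the recoil energy. The Hamiltonian of Ref.~\cite{singh} becomes, up to a constant,
\begin{align}
H_\theta&=-\partial_x^2+h+gV(\theta+\omega x+\omega^*y),\label{H}\\
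h&=-\partial_y^2-Ae^{-2y^2/w_0^2}-e_0,\nonumber\\
V(\theta)&=2\cos\theta_1+2\cos\theta_2.\nonumber
\end{align}
Here $g=A_L/16E_R$ and $A=A_C/4E_R$ measure the lattice and beam depths, and $w_0$ is the waist. The cut angle $0<\alpha<\pi/4$ enters through $\omega=(\cos\alpha,\sin\alpha)$ and $\omega^*=(-\sin\alpha,\cos\alpha)$. The Fibonacci lattice has slope $t=\tan\alpha=1/\tau$, with $\tau=(1+\sqrt5)/2$. The phase $\theta\in\mathbb T^2$ is the offset between beam and lattice. For irrational $t$, translation in $x$ moves $\theta$ along a dense orbit, so the spectrum $\Sigma$ of $H_\theta$ is independent of $\theta$.

We choose $e_0$ so that the normalized ground state $\phi$ of $h$ has energy zero. The rest of the spectrum of $h$ begins at $\Delta>0$. Fix any $0<\sigma<1$ and put
\[
\eta^2=\tfrac1{10}(1-\sigma)\Delta,\qquad
I=\bigl(-\tfrac18\eta^2,\ \sigma\Delta+\tfrac18\eta^2\bigr).
\]
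The \emph{single-mode regime} consists of the energies $E\in I$ and the depths $0\le g\le g_0=c_0\Delta$. The positive constants $c_0$, $c_1$, and $C$ in the statements below depend only on $\sigma$ and on a positive lower bound for $\Delta$. Since $\Delta\to\infty$ as $A\to\infty$, any given depth and energy are covered by a sufficiently strong beam.

\medskip\noindent\textbf{Theorem 1.} \emph{In the single-mode regime the following hold.}

(a) \emph{The solutions of $H_\theta\psi=E\psi$ with $\int e^{-\eta|x|}\|\psi(x,\cdot)\|\,dx<\infty$ are exactly the functions $\psi=T(\theta+\omega x)(f,f')^{\mathsf T}$ with}
\beq
-f''+q(\theta+\omega x;E,g)f=Ef.\label{red}
\eeq
\emph{The injective map $T(\theta):\mathbb C^2\to L^2(dy)$ and the potential $q$ are real analytic in $(\theta,E,g)$. For $|\im\theta_i|\le1$,}
\begin{gather}
|q-2g(v_1\cos\theta_1+v_2\cos\theta_2)|\le Cg^2/\Delta,\label{qbound}\\
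|\partial_Eq|\le\tfrac12,\label{mono}
\end{gather}
\emph{where $v_i=\int\phi^2\cos(\omega_i^*y)\,dy$.}

(b) \emph{Let $t$ be irrational, and let $\rho(E)$ be the rotation number of Eq.~\eqref{red}, that is, $\pi$ times the density of zeros of a real solution. The number of states of $H_\theta$ per unit length below $E$ is $\rho(E)/\pi$. The set $\Sigma\cap I$ is the support of $d\rho$. On each gap, $2\rho=G\cdot\omega$ for some $G\in\mathbb Z^2$.}
\medskip

This is our first main result, and it is proved in the appendix. The potential $q$ includes virtual transitions to all transverse states, bound and unbound, to all orders.

\section{Gaps and Wave Functions}

We call $G=(m,n)$ a \emph{label} if $k_G=G\cdot\omega/2$ lies in $(0,\sqrt{\sigma\Delta})$, and write $|G|=|m|+|n|$. Its gap width $\Gamma_G$ is the length of the interval $\{E:\rho(E)=k_G\}$. The gap is open if $\Gamma_G>0$.

Let $\lambda(\epsilon)$ be the Lyapunov exponent of Eq.~\eqref{red} with $\theta_2$ replaced by $\theta_2+i\epsilon$. Following Ref.~\cite{global}, an energy is \emph{subcritical} if $\lambda(\epsilon)=0$ for all small $|\epsilon|$. For $0\le k<\sqrt{\sigma\Delta}$, define the critical depth $g_c(k)$ as the largest number in $[0,g_0]$ such that, for all $g<g_c(k)$, every $E\in\Sigma$ with $\rho(E)=k$ is subcritical. We show in the appendix that
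\beq
g_c(k)\ge\min\{g_0,\ c_1(1+k)\}\label{gc}
\eeq
for every irrational slope. In particular $g_*=\inf_kg_c(k)>0$.

Gap $G$ first appears at order $|G|$, through Bragg scattering from momentum $-k_G$ to $k_G$. Each process is a shortest lattice path $0=j_0,j_1,\dots,j_{|G|}=G$ in $\mathbb Z^2$. Define
\[
d_j=(j\cdot\omega)\,\bigl((G-j)\cdot\omega\bigr),\qquad
M_r=e^{i(j_r-j_{r-1})\cdot\omega^*y}.
\]
The total amplitude is
\beq
c_G=\sum_{\rm paths}\Bigl\langle\phi,\,M_{|G|}
\prod_{r=1}^{|G|-1}\bigl[(d_{j_r}-h)^{-1}M_r\bigr]\phi\Bigr\rangle,\label{cG}
\eeq
with larger $r$ to the left. The resolvents exist because $0\ne d_j\le k_G^2<\Delta$ for $j\ne0,G$.

Recall that $t$ is Diophantine if $|j\cdot\omega|$ is bounded below by a constant times a negative power of $|j|$ for $j\ne0$. We call a Diophantine slope \emph{admissible} if it is either transcendental, or algebraic with a negative real conjugate. Almost every slope is admissible. So are $1/\tau$, whose conjugate is $-\tau$, and the reciprocals of all the other metallic means.

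\medskip\noindent\textbf{Theorem 2.} \emph{Fix a waist and an admissible slope. For all but countably many beam depths $A$, statements} (a) \emph{and} (b) \emph{hold.}

(a) \emph{For every label, $c_G\ne0$ and}
\beq
\Gamma_G=2|c_G|\,g^{|G|}\,[1+O(g)]\qquad(g\to0).\label{width}
\eeq
\emph{The gap can close only at isolated depths in $[0,g_c(k_G))$.}

(b) \emph{For all but countably many $g<g_*$, every gap is open. The set $\Sigma_\sigma=\{E\in\Sigma\cap I:\rho(E)^2<\sigma\Delta\}$ is then nowhere dense and has no isolated points.}

(c) \emph{For every Diophantine slope, every $A$, every $g\le g_0$, and almost every $\theta$, the spectral measures of $H_\theta$ are absolutely continuous on the set of subcritical energies. For $g<g_*$ this set contains $\Sigma_\sigma$, and every open interval meeting $\Sigma_\sigma$ meets it in positive Lebesgue measure.}
\medskip

This is our second main result. It confirms the gap hierarchy of Ref.~\cite{singh} at all orders. It also shows that the spectrum has dimension one everywhere below $g_*$, so that the multifractal scaling of the Fibonacci chain is absent there. The error term in Eq.~\eqref{width} is not claimed to be uniform in $G$.

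The analytic parts of the proof are in the appendix. We give the arithmetic part here. As $A\to\infty$, the amplitude $c_G$ tends to $(\cos\alpha)^{2-2|G|}S_G(t)$, where
\beq
S_G(t)=\sum_{\rm paths}\ \prod_{(m',n')}
\frac{1}{(m'+n't)\,[m-m'+(n-n')t]}\label{S}
\eeq
and the product runs over the interior points of the path. All but finitely many labels have $mn<0$. For these the terms can have both signs, and they can cancel. For example,
\[
S_{(2,-1)}(t)=\frac{2t-1}{t(1-t)^2}
\]
vanishes at $t=1/2$. Since $S_G$ is a rational function with rational coefficients, its zeros are algebraic. Statements about almost every slope therefore say nothing about $1/\tau$.

\medskip\noindent\textbf{Lemma.} \emph{If $t$ is admissible, then $S_G(t)\ne0$ for all $G\ne0$.}
\medskip

\noindent\emph{Proof.} On a shortest path, $m'$ lies between $0$ and $m$, and $n'$ between $0$ and $n$. Suppose that $t'\ne0$ is real and $mnt'\ge0$. The nonzero numbers among $m'$, $m-m'$, $n't'$, and $(n-n')t'$ then share one sign. At an interior point both factors of the denominator in Eq.~\eqref{S} are nonzero and have that sign. Every term is therefore positive, and $S_G(t')>0$.

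If $mn\ge0$, take $t'=t$. If $mn<0$, choose a field embedding $\iota:\mathbb Q(t)\to\mathbb R$ with $t'=\iota(t)<0$. For algebraic $t$ we use the negative conjugate, and for transcendental $t$ we use $t'=-t$. Then $\iota(S_G(t))=S_G(t')>0$, so $S_G(t)\ne0$. \hfill$\square$
\medskip

At the Fibonacci angle, $\iota$ sends the slope $1/\tau$ to the perpendicular slope $-\tau$. It thus exchanges the physical and internal spaces of the cut-and-project scheme. Bragg processes that compete along the cut all add in phase along the perpendicular cut, and this forbids exact cancellation in either. In the example above, the three paths give $-\tau^3/2-\tau^3/2+\tau^4=\tau^2$. Their conjugates are $\tau^{-3}/2$, $\tau^{-3}/2$, and $\tau^{-4}$.

The reduction also determines the diffraction pattern. For Diophantine $t$ and $g<g_c(0)$, there is a solution at the bottom of $\Sigma$ whose line density is an analytic function of $\theta+\omega x$ (see the appendix). Its Fourier transform consists of Bragg peaks at the points $j\cdot\omega$, with weights decaying exponentially in $|j|$. The dense pattern called singular continuous in Ref.~\cite{singh} is thus, in this regime, a pure point measure.

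\section{Applications: Edge States, Bichromatic Lattices, and Deep Lattices}

Consider first a hard wall at $x=0$, with the atoms in $x>0$. Let $E$ be any energy inside an open gap $(m,n)$. As $\theta_1$ advances by $2\pi$ at fixed $\theta_2$, there are at least $|m|$ offsets at which $E$ is the energy of an exponentially localized edge state. A cycle of $\theta_2$ gives at least $|n|$. This is the relation known from tight-binding pumps~\cite{kraus}, and we prove it for Eq.~\eqref{H} in the appendix. By Theorem~2(b), a single Fibonacci lattice therefore has edge states with arbitrarily large winding numbers.

Next consider the continuum bichromatic lattice
\beq
-\partial_x^2+2g\sum_{i=1,2}v_i\cos(\theta_i+\omega_ix),\label{bi}
\eeq
with any fixed real $v_1,v_2\ne0$. The proof of Theorem~2 applies with $L^2(dy)$ replaced by $\mathbb C$, $h=0$, and $M_r=v_1$ or $v_2$. No reduction is needed, so $E$ and $g$ are unrestricted, and
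\[
c_G=v_1^{|m|}v_2^{|n|}(\cos\alpha)^{2-2|G|}S_G(t)\ne0 .
\]
Each gap thus opens at order exactly $|G|$, which places the golden mean outside the exceptional set of Refs.~\cite{bps,ps}. For all but countably many $g>0$, every gap with $c_1(1+k_G)>g$ is open, where $c_1$ now depends on $v_1$ and $v_2$. For $g<c_1$ this includes all gaps.

Finally, the single-mode regime is not subcritical throughout. Take $t=1/\tau$ and fix a large $g$. For $v_1=v_2=1$, the operator \eqref{bi} has exponentially decaying eigenfunctions at low energy~\cite{fsw}, so its Lyapunov exponent is positive at some spectral energy $E_0$. By Eq.~\eqref{qbound}, $q$ tends to this potential on a complex strip as $A\to\infty$. The exponent~\cite{bj} and the rotation number are continuous in this limit. For large $A$ there is therefore an interval around $E_0$ on which $\lambda(0)>0$ and $\rho$ is not constant, so that it meets $\Sigma$. By Eq.~\eqref{gc} and Theorem~2(c), the same lattice has absolutely continuous spectrum where $g/c_1<\rho<\sqrt{\sigma\Delta}$.

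\section{Conclusions}

In its single-mode regime the Fibonacci optical lattice is exactly described by an analytic quasiperiodic equation on the line. Below the critical depth, and apart from countably many beam and lattice depths, it has every allowed gap and the associated edge states, while its bulk states are extended. Equations~\eqref{cG} and \eqref{width} give the weak-lattice gap widths for the actual Gaussian beam.

Some questions remain. We have not optimized $c_0$ and $c_1$, and we do not claim that the parameters plotted in Ref.~\cite{singh} satisfy our bounds. We have not located the countable exceptional sets, nor determined the gaps beyond $g_c(k)$. A search for critical states in this geometry must go to at least that depth or leave the single-mode regime.

\appendix*
\section{Derivation of the results}

We regard $\psi$ as a function of $x$ with values in $L^2(dy)$. We write $Q=1-|\phi\rangle\langle\phi|$, $u=\langle\phi,\psi\rangle$, $U=(u,u')^{\mathsf T}$, and $D=\omega\cdot\partial_\theta$. The constant $C$ may change from line to line.

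\subsection{Elimination of the transverse modes}

The method is a linear version of center-manifold reduction in a cylinder~\cite{kirch}. Two-dimensional center bundles play a similar role for discrete operators~\cite{robust}. We allow complex parameters with
\[
\operatorname{dist}(E,[0,\sigma\Delta])<\tfrac{\eta^2}4,\quad
|\im\theta_i|\le2,\quad |g|\le\tfrac{\eta^2}{160}.
\]
Then $|V|<16$ and $|\im\sqrt E|\le\eta/2$. The normal operator $\kappa=(h-E)^{1/2}$ on the range of $Q$ has $\re\kappa\ge3\eta$.

For a base point $x_0$, let $\|F\|_{x_0}=\int e^{-\eta|x-x_0|}\|F(x)\|\,dx$. A right inverse of $-\partial_x^2+h-E$ is
\begin{align}
(KF)(x)={}&-\phi\int_{x_0}^x\frac{\sin\sqrt E(x-x')}{\sqrt E}\langle\phi,F(x')\rangle\,dx'\nonumber\\
&+\int_{\mathbb R}\frac{e^{-\kappa|x-x'|}}{2\kappa}\,QF(x')\,dx'.\label{K}
\end{align}
The kernels are bounded by $|x-x'|e^{\eta|x-x'|/2}$ and $e^{-3\eta|x-x'|}/6\eta$. Integrating against the weight shows that the two terms have norms at most $4/\eta^2$ and $1/(6\eta^2)$. Hence $|g|\,\|K\|\,\|V\|\le1/2$. At the base point only the second term contributes, and
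\beq
\|(KF)(x_0)\|\le\frac{\|F\|_{x_0}}{6\eta},\quad
\|(KF)'(x_0)\|\le\frac{\|F\|_{x_0}}2.\label{point}
\eeq

For functions of finite weighted norm, $(H_\theta-E)\psi=F$ is equivalent to
\beq
\psi=\phi u^0+K(F-gV\psi),\label{LP}
\eeq
where $u^0$ solves $-u''=Eu$ with data $U(x_0)$. Indeed, the difference of the two sides solves the free equation. Its $\phi$ component has zero data at $x_0$. Its $Q$ component vanishes because, on every bounded spectral subspace of $h$, a nonzero free solution grows at a rate of at least $3\eta$ in one direction. Equation~\eqref{LP} is uniquely solved by its Neumann series, which is analytic in all parameters.

Let $\psi_1,\psi_2$ be the solutions for $F=0$, $x_0=0$, and data $(1,0)$, $(0,1)$. Put $\Psi_i(\theta)=\psi_i(0)$ and $\Psi=(\Psi_1,\Psi_2)$. Taking each $x$ in turn as the base point gives
\beq
\psi(x)=\Psi(\theta+\omega x)U(x)+r(x),\quad
\|r(x)\|\le\frac{\|F\|_x}{3\eta}.\label{lift}
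\eeq
Projection of the Schr\"odinger equation on $\phi$ now yields
\beq
u''=(a-E)u+bu'+g\langle\phi,Vr\rangle-\langle\phi,F\rangle,\label{ueq}
\eeq
with $a=g\langle\phi,V\Psi_1\rangle$ and $b=g\langle\phi,V\Psi_2\rangle$ evaluated at $\theta+\omega x$.

We have $\|\psi_1\|_0\le8/\eta$ and $\|\psi_2\|_0\le16/\eta^2$. By Eq.~\eqref{point},
\[
Q\psi_i(0)=O(g/\eta^{i+1}),\qquad Q\psi_i'(0)=O(g/\eta^{i}).
\]
Thus $a=g\langle\phi,V\phi\rangle+O(g^2/\eta^2)$ and $b=O(g^2/\eta^3)$. The Wronskian $W(\theta)=\int(\psi_1\psi_2'-\psi_1'\psi_2)\,dy$ equals $1+O(g^2/\eta^4)$, and is close to one for small $c_0$. It is independent of $x$. By translation it also equals $W(\theta+\omega x)(u_1u_2'-u_1'u_2)$. Hence $DW=-bW$.

For $F=0$, the substitution $u=W^{-1/2}f$ turns Eq.~\eqref{ueq} into Eq.~\eqref{red}, with
\begin{gather*}
q=a+\tfrac14b^2-\tfrac12Db,\\
T=W^{-1/2}\bigl(\Psi_1+\tfrac12b\Psi_2,\ \Psi_2\bigr).
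\end{gather*}
Cauchy's estimate in $\theta$ gives Eq.~\eqref{qbound}. Cauchy's estimate in $E$ then gives $|\partial_Eq|\le Cg^2/\Delta^2\le1/2$ on $I$. This proves Theorem~1(a).

\subsection{Counting bulk and edge states}

Let the parameters be real and $t$ irrational. The Pr\"ufer angle $\vartheta$ is defined by $(u,u')\propto(\sin\vartheta,\cos\vartheta)$. Its mean rate of increase converges to $\rho$, uniformly in $\theta$ and in the initial angle, and $\rho$ is continuous in the parameters~\cite{jm}. The functions $u$ and $f$ have the same zeros and so the same $\rho$.

\emph{Walls.} On $J=[0,L]$ or $[0,\infty)$, replace the second kernel in Eq.~\eqref{K} by the Dirichlet Green function. For each real $\kappa$ it lies between zero and the free kernel, so the Neumann series still converges. Solutions with $Q\psi=0$ at the walls therefore correspond one-to-one to solutions of
\beq
u''=(a_J(x)-E)u+b_J(x)u',\label{box}
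\eeq
and obey $\|\psi(x)\|\le C|U(x)|$. The coefficients are bounded and continuous in all variables. The Dirichlet kernel tends to the free one as the walls recede. By dominated convergence in the series, $a_J-a$ and $b_J-b$ tend to zero with the distance from the walls, uniformly in $\theta$ and $E$.

\emph{Density of states.} Let $E_1\le E_2\le\cdots$ be the low eigenvalues of the Dirichlet operator $H_L$ on $[0,L]\times\mathbb R$. Its spectrum below $\Delta-4g$ is discrete, and $E_n$ moves by at most $4|g-g'|$ between depths $g$ and $g'$. Solve Eq.~\eqref{box} with $\vartheta(0)=0$. Then $E$ is an eigenvalue exactly when $\vartheta(L)\in\pi\mathbb Z$.

If $E_n\in I$, lower $g$ to zero. The eigenvalue stays in the domain of the reduction, so $\vartheta(L)$ keeps its free value $n\pi$ by continuity. Between eigenvalues, $\vartheta(L)$ meets no multiple of $\pi$. For large $L$, the number of eigenvalues below $E\in I$ thus differs from $\vartheta(L)/\pi$ by at most two.

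Divide $[0,L]$ into blocks of length $\ell$. On a block far from the walls, the advance of $\vartheta$ is close to that of a bulk solution. Letting $L\to\infty$ and then $\ell\to\infty$ gives $\vartheta(L)/L\to\rho$. The integrated density of states is therefore $\rho/\pi$, and $\rho$ is nondecreasing. The bound on the motion of $E_n$ shows that $\Gamma_G$ is continuous in $g$, and that
\beq
|E-\rho(E)^2|\le4g\qquad(E\in I,\ E\ge-4g).\label{loc}
\eeq

\emph{Spectral measures.} Let $\chi$ be a unit vector supported in $0\le x\le1$, and $\chi_X$ its translate by $X$. The Schwarz inequality gives $\int|\langle\chi_X,\psi\rangle|^2dX\le\|\psi\|^2$. For continuous $\beta\ge0$ with compact support in $I$, it follows that
\[
\operatorname{Tr}\beta(H_L)\ge\int_0^{L-1}\langle\chi_X,\beta(H_L)\chi_X\rangle\,dX.
\]
Far from the walls, the integrand approaches $\langle\chi,\beta(H_{\theta+\omega X})\chi\rangle$ by strong resolvent convergence. Dividing by $L$ and using equidistribution gives
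\beq
\int\langle\chi,\beta(H_\theta)\chi\rangle\frac{d^2\theta}{4\pi^2}\le\frac1\pi\int\beta\,d\rho.\label{dom}
\eeq
Translates of countably many such $\chi$ span $L^2(\mathbb R^2)$. Hence $\Sigma\cap I$ lies in the support of $d\rho$.

\emph{Gap labels.} Let $E\in I\setminus\Sigma$. Equation~\eqref{red} has no nonzero bounded solution for any $\theta$, since cutting off the corresponding $\psi$ would give a Weyl sequence. It therefore has an exponential dichotomy~\cite{ss}. The stable direction is continuous on $\mathbb T^2$, so its Pr\"ufer angle is $G\cdot\theta/2$ plus a periodic function, for some $G\in\mathbb Z^2$. Following this direction along an orbit gives $2\rho=G\cdot\omega$. By continuity $\rho$ is constant on each gap. This completes Theorem~1(b).

\emph{Edge states.} Take $J=[0,\infty)$ and $E$ inside gap $(m,n)$. Dichotomies persist under small perturbations. Equation~\eqref{box} thus has an exponentially decaying solution, unique up to a factor. Its direction at a large fixed $X$ is continuous in $\theta$ and uniformly close to the bulk stable direction at $\theta+\omega X$. Propagation back to $x=0$ is a homotopy. So $\vartheta(0)$ changes by $m\pi$ when $\theta_1$ advances by $2\pi$, and it lies in $\pi\mathbb Z$ for at least $|m|$ offsets. At each of them $u(0)=0$ and $Q\psi(0)=0$, so $\psi$ is an edge state. The same argument applies to $\theta_2$.

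\subsection{Subcritical energies}

Write Eq.~\eqref{red} as $Y'=\mathcal AY$ with $Y=(f,f')^{\mathsf T}$. Its transfer matrix over the length $\ell_0=2\pi/\cos\alpha$ is an analytic $SL(2,\mathbb R)$ cocycle over $\theta_2\mapsto\theta_2+2\pi t$. We use three known results. The last two require $t$ to be Diophantine.

(i) The function $\ell_0\lambda(\epsilon)$ is nonnegative, even, convex, and piecewise linear with integer slopes. If it is a positive constant near $\epsilon=0$, the system has an exponential dichotomy~\cite{global}.

(ii) Let $E$ be subcritical. Suppose that $2\rho\in\omega\cdot\mathbb Z^2$, or that
\beq
\inf_{j\in\mathbb Z^2}(1+|j|)^3\,|2\rho-j\cdot\omega|>0.\label{dio}
\eeq
Then there is an analytic $B:\mathbb T^2\to PSL(2,\mathbb R)$ such that $Y=Bz$ gives $z'=\Lambda z$ with constant $\Lambda$. This combines the almost reducibility of subcritical cocycles~\cite{arc} with Eliasson's theorem~\cite{eliasson}. A conjugacy of the cocycle extends to one of the flow by transport along orbits.

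(iii) Let $P(\theta,p)\in sl(2,\mathbb R)$ be real analytic in $\theta\in\mathbb T^2$ and in parameters $p$, with $P(\cdot,0)=0$. For small $p$ there are real analytic $\xi(p)\in sl(2,\mathbb R)$ and $Z(\theta,p)\in SL(2,\mathbb R)$, with $\xi(0)=0$ and $Z(\cdot,0)=1$, such that~\cite{moser,ps}
\beq
DZ=(P-\xi)Z.\label{counter}
\eeq

To prove Eq.~\eqref{gc}, let $E\in\Sigma$ and $\rho(E)=k$. The case $g=0$ is trivial. For $g>0$, put $\tilde k^2=k^2+g$. Equations~\eqref{qbound} and \eqref{loc} give $|f''+\tilde k^2f|\le Cg|f|$ for $|\epsilon|\le1$. Differentiating $\tilde k^2|f|^2+|f'|^2$ shows that $\lambda(1)\le Cg/\sqrt{k^2+g}$. For $g\le c_1(1+k)$ with $c_1$ small, this gives $\ell_0\lambda(1)<1$. By (i), $\lambda$ is then constant near zero. A positive constant would give a dichotomy, which makes $\rho$ locally constant and contradicts $E\in\Sigma$. Hence $E$ is subcritical.

In (ii), $\Lambda$ is not hyperbolic, because $\lambda(0)=0$. Conjugation shifts the rotation number by a fixed element of $\frac12\omega\cdot\mathbb Z^2$. Under condition \eqref{dio}, $\Lambda$ is therefore elliptic and all solutions are bounded. If instead $2\rho\in\omega\cdot\mathbb Z^2$, an elliptic $\Lambda$ can be absorbed into $B$, and we may take
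\beq
\Lambda=\begin{pmatrix}0&\nu\\0&0\end{pmatrix}.\label{nil}
\eeq
The first column of $B$ is then a quasiperiodic solution. At the bottom of $\Sigma$, where $\rho=0$, applying $T$ to it gives the analytic line density used in the main text.

\subsection{Absolute continuity}

We adapt the principle that bounded solutions imply absolute continuity~\cite{simon}. Suppose that Eq.~\eqref{red} has only bounded solutions at the real energy $E$. The fundamental matrix $\Phi$ of the homogeneous part of Eq.~\eqref{ueq} is then bounded, as is its inverse. Constants in this subsection may depend on $E$.

With $\chi$ as above, or a translate of it, let $\psi=(H_\theta-E-i\delta)^{-1}\chi$ for $0<\delta<1$. Then $\delta\|\psi\|\le1$, and Eqs.~\eqref{lift} and \eqref{ueq} hold at energy $E$ with $F=\chi+i\delta\psi$. Set $z=\Phi^{-1}U\in H^1$ and $z_*=\sup|z|$. The energy estimate for $\psi$ gives $\|z\|_2\le C(1+\|\psi\|)$. By Young's inequality, $|z'|$ is bounded by the sum of a function with $L^1$ norm at most $C$ and one with $L^2$ norm at most $C\delta\|\psi\|$. Hence
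\[
z_*^2\le2\int|z||z'|\,dx\le C\bigl(1+z_*+\delta\|\psi\|^2\bigr).
\]
Equation~\eqref{lift} also gives
\[
\delta\|\psi\|^2=\im\langle\chi,\psi\rangle\le\sup_x\|\psi(x)\|\le C(1+z_*).
\]
Together these bound $z_*$, and hence $\im\langle\chi,\psi\rangle$, uniformly in $\delta$. The singular part of the spectral measure is carried by the energies at which this quantity diverges. It therefore gives no weight to subcritical energies satisfying Eq.~\eqref{dio}.

The values of $\rho$ that violate Eq.~\eqref{dio} form a Lebesgue null set. Since $\rho$ is continuous and monotone, the corresponding energies have zero $d\rho$ measure. By Eq.~\eqref{dom} they carry no spectral weight for almost every $\theta$. This proves Theorem~2(c).

\subsection{An analytic criterion for gap closing}

This step follows Refs.~\cite{mp,ps}, with Eq.~\eqref{mono} controlling the energy dependence of $q$. Fix a label $G$ and write $k=k_G$. Suppose the gap is closed at a depth $\hat g\in[0,g_c(k))$. Its single energy $\hat E$ lies in $\Sigma$ and is subcritical, so Eq.~\eqref{nil} applies. Keep $B$ fixed as $(E,g)$ varies, and let $(f_1,f_2)$ be its first row. The angle defined by $z\propto(\sin\gamma,\cos\gamma)$ has mean velocity $\rho-k$ and obeys
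\beq
\gamma'=\nu\cos^2\gamma+\Pi\,(f_1\sin\gamma+f_2\cos\gamma)^2,\label{angle}
\eeq
where $\Pi=E-\hat E-q(E,g)+q(\hat E,\hat g)$.

First, $\nu=0$. Otherwise take $g=\hat g$ and $E-\hat E$ of sign opposite to $\nu$. By Eq.~\eqref{mono}, $\nu\gamma'\le0$ at $\gamma=\pi/2$ modulo $\pi$. For $E$ near $\hat E$, also $\nu\gamma'>0$ at $\gamma=0$ modulo $\pi$. The angle is trapped, so $\rho=k$ on an interval, a contradiction.

We may thus apply (iii) to the equation $z'=Pz$, with $p=(E-\hat E,g-\hat g)$. In the coordinate $\zeta=z_2+iz_1$, write $\xi$ as $\zeta\mapsto i\xi_0\zeta+s\bar\zeta$, with $\xi_0$ real. The torus average of the matrix $(1-\partial_Eq)f_if_j$ is positive definite, because $f_1$ and $f_2$ are independent. A constant change of basis in $B$ makes it $\mu$ times the identity, with $\mu>0$. Averaging Eq.~\eqref{counter} shows that $\xi$ equals the mean of $P$ to first order in $p$. Hence $\partial_E\xi_0=\mu$ and $\partial_Es=0$ at $p=0$.

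The equation $\xi_0=0$ therefore defines an analytic curve $E(g)$. Let $s(g)$ be the value of $s$ on it. The substitution $z=Z\tilde z$ gives $\tilde z'=Z^{-1}\xi Z\tilde z$. With $e=E-E(g)$, the angle of $\tilde z$ obeys
\[
\tilde\gamma'=\mu e+\im\bigl[s(g)\exp(-2i\tilde\gamma)\bigr]
+O\bigl(|p|(|e|+|s(g)|)\bigr).
\]
If $\mu|e|<(1-C|p|)|s(g)|$, the angle is trapped and $\rho=k$. If $\mu|e|>(1+C|p|)|s(g)|$, its velocity is bounded away from zero and $\rho-k$ has the sign of $e$. Since $\rho$ is monotone,
\beq
\Gamma_G=\frac{2|s(g)|}{\mu}\,\bigl[1+O(|g-\hat g|)\bigr].\label{local}
\eeq

Near any closing depth, the closing depths are thus the zeros of an analytic function. They also form a closed set, since $\Gamma_G$ is continuous. Their accumulation points therefore form a set that is both open and closed in $[0,g_c(k))$. If $s(g)$ is not identically zero near $\hat g=0$, this set is empty and all closing depths are isolated.

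\subsection{Gap widths at small depth}

We now compute $s(g)$ for $\hat g=0$ and $\hat E=k^2$. The recursion extends the classical one for Mathieu's equation~\cite{lk,bps}. With $\varphi=G\cdot\theta/2$, take
\[
Bz=\bigl(k^{-1/2}\im(\zeta e^{i\varphi}),\ k^{1/2}\re(\zeta e^{i\varphi})\bigr)^{\mathsf T},
\]
which gives $\mu=1/2k$. Set $E=E(g)$ and $Y=BZz$ for a constant vector $z$. By Eq.~\eqref{counter}, its defect is
\[
R=DY-\mathcal AY=-B\xi Zz=-B\xi z+O(gs).
\]

Let $\mathcal L=-D^2+h+gV(\theta+\omega^*y)$ and $\tilde T=DT+T\mathcal A$. Theorem~1(a) states that $D\tilde T+\tilde T\mathcal A=(h+gV-E)T$. It follows that
\[
(\mathcal L-E)TY=-\tilde TR-D(TR).
\]
Since $T=(\phi,0)+O(g)$ and $\tilde T=(0,\phi)+O(g)$, the right side equals $2k^{1/2}\re(s\bar\zeta e^{i\varphi})\phi+O(gs)$. Take the coefficient of $\bar\zeta$ and multiply by $-2ik^{1/2}$. This gives a function $\psi=e^{-i\varphi}\phi+O(g)$ with
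\beq
(\mathcal L-E)\psi=-2iks\,e^{i\varphi}\phi+O(gs).\label{quasi}
\eeq

Expand $\psi=\sum_j\psi_je^{i(j-G/2)\cdot\theta}$. Adding an $O(g)$ multiple of $\bar\psi$ preserves Eq.~\eqref{quasi} and lets us impose $\langle\phi,\psi_G\rangle=0$. The Fourier components satisfy
\begin{multline}
(h-d_j+k^2-E)\psi_j+g\sum_{|l|=1}e^{il\cdot\omega^*y}\psi_{j-l}\\
=-2iks\,\delta_{jG}\,\phi+O(gs),\label{rec}
\end{multline}
where $E-k^2=O(g)$. The operator $h-d_j$ is invertible for $j\ne0,G$. For $j=G$ it is invertible on the range of $Q$, which contains $\psi_G$.

Induction on $r\le|G|$ now gives $\psi_j=O(g^r)+O(gs)$ for each fixed $j$ with $|j|\ge r$. At leading order, only the neighbors of $j$ that are closer to the origin contribute to Eq.~\eqref{rec}. Starting from $\psi_0=\phi+O(g)$, the recursion builds the sum over shortest paths. The $\phi$ component of the equation at $j=G$ then reads
\[
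c_Gg^{|G|}+O(g^{|G|+1})=-2iks\,[1+O(g)].
\]
If $c_G\ne0$, then $s$ is not identically zero, and Eq.~\eqref{local} with $\mu=1/2k$ gives Eq.~\eqref{width}.

\subsection{Dependence on the cutting beam}

It remains to show that $c_G\ne0$. The ground state of $h$ is simple and isolated, so Eq.~\eqref{cG} is analytic in $A$ wherever $\Delta(A)>k_G^2$. This set is an interval, because $\Delta$ is continuous and increasing, as we now check.

If $h$ has one bound state, then $\Delta=-e_0$, which increases with $A$. Otherwise let $\phi_1$ be the normalized odd state at energy $\Delta$, taken positive for $y>0$. The Feynman--Hellmann formula gives
\[
\frac{d\Delta}{dA}=\int e^{-2y^2/w_0^2}(\phi^2-\phi_1^2)\,dy .
\]
For $y>0$ we have $\phi_1'\phi-\phi_1\phi'=\Delta\int_y^\infty\phi\phi_1>0$, so $\phi_1/\phi$ increases. On this half-line $\phi^2-\phi_1^2$ has zero integral and changes sign once, from positive to negative. The Gaussian decreases there, so $d\Delta/dA>0$.

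As $A\to\infty$, the standard semiclassical limit for a nondegenerate well gives $\Delta\to\infty$, and $\phi^2$ concentrates at $y=0$. Hence $\langle\phi,M_r\phi\rangle\to1$, and
\[
\bigl\|(d_j-h)^{-1}-d_j^{-1}|\phi\rangle\langle\phi|\bigr\|\le(\Delta-k_G^2)^{-1}\to0 .
\]
So $c_G\to(\cos\alpha)^{2-2|G|}S_G(t)$, which is nonzero by the Lemma. The zeros of $c_G(A)$ are therefore isolated. Removing them for all $G$ excludes countably many $A$ and proves Theorem~2(a).

For each remaining $A$, the closing depths below $g_*$ of all labels together form a countable set. At any other depth below $g_*$, $\rho$ has a plateau at each of the values $k_G$, which are dense. The support of $d\rho$ then contains no interval on which $\rho^2<\sigma\Delta$. It has no isolated points, because $\rho$ is continuous. This proves Theorem~2(b).

\end{document}
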